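# Time-Dependent Newton Constant and Localized Gravity from Partial Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial reduction turns the region between a zero tension brane and an end of the world brane into lower-dimensional gravity. For a Friedmann-Robertson-Walker (FRW) brane in AdS$_{d+1}$-Schwarzschild with $d>2$, it has been carried out only at the moment of maximal expansion. We carry it out at all times, using a unique foliation of the bulk by constant tension branes, and obtain an exact time-dependent Newton constant. For a half-space in the flat cosmology, the resulting island formula matches the bulk extremal surface up to an error cubic in the tension, uniformly in time. We then prove, without the adiabatic approximation, that bulk tensor waves follow the massless FRW graviton equation both at small tension and for a brane far from the horizon.

## 1 Introduction

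A closed or flat universe has no asymptotic region on which to define a holographic dual. One way around this is to place the universe on an end of the world (EOW) brane of AdS/BCFT [1]. The brane then moves behind the horizon of a black hole, and its induced metric is a big-bang big-crunch cosmology [2]. To use this construction one must know what gravity on the brane is.

Partial reduction [3] gives an answer motivated by the island formula [4]. The region between the EOW brane and a zero tension brane is reduced to gravity on the brane, and the rest of the bulk is dualized. Wang, Xu, Zhou and Zhou [5] applied this to cosmology. In $d=2$ they matched the island formula with the defect extremal surface (DES) formula, a comparison later extended to reflected entropy [6]. In $d=4$ they found a Newton constant on the time-symmetric slice. They asked whether it depends on time, and conjectured that the FRW brane carries a massless graviton, as the static AdS brane does [5,7].

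It is known that a bulk black hole turns the Randall-Sundrum graviton [8] into a resonance [9]. For the moving EOW brane this resonance was studied by freezing the brane and computing its frequency [10,11]. Going beyond that adiabatic approximation was posed as a problem in [10]. Low-energy arguments for a moving brane in pure AdS appear in [12].

In this paper we address these questions. Our treatment differs from the earlier ones in two ways. First, we reduce along an exact foliation of the black hole, so no warped product or derivative expansion is needed. Second, we compare solutions of the reduced theory with solutions of the full time-dependent bulk problem, and bound the error.

We first construct the foliation and the Newton constant $G_d(\eta)$, where $\eta$ is conformal time. It equals the value of [5] at maximal expansion and tends to the Shiromizu-Maeda-Sasaki value [13] at the crunch. We then compare the island and DES formulas in every dimension and at all times. For brane tension $T$ they differ by $O(T^3)$, whereas a frozen Newton constant gives an error of order $T$. Finally we turn to the graviton. For a large brane in $d=4$, the relative energy of the deviation from the massless equation over a Hubble time is at most of order
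$$(H\ell)^{1/2}+(pH\ell^2)^{1/3}.$$
Here $H$ is the curvature scale of the cosmology, $p$ is the momentum and $\ell$ is the AdS radius.

## 2 Cosmology from partial reduction in general $d$

In this section we recall the model, build the foliation and reduce along it. We set $\ell=1$.

### 2.1 Review of cosmology at the end of the world brane

With $z=1/r$, the black hole is
$$ds^2=\frac{\gamma+d\Sigma_k^2}{z^2},\qquad \gamma=-F\,dt^2+\frac{dz^2}{F},\qquad F=1+kz^2-\mu z^d. \tag{2.1}$$
Here $\mu>0$, and $d\Sigma_k^2$ is flat space ($k=0$) or the unit sphere ($k=1$). For $d=2$ we take $k=0$. The horizon is at $r=r_h$.

A brane of tension $0<T<1$ obeys $K_{ab}=Th_{ab}$. It cuts off the left exterior, reaches its maximal radius $r_0$ at $t=0$, and follows [2]
$$\frac{dz}{dt}=\pm\frac FT\sqrt{T^2-F}. \tag{2.2}$$

The reference brane of [5] is Euclidean and has a cusp. Its $t=0$ section is the bifurcation surface. We use the smooth Lorentzian zero tension brane through that surface, which is the locus $t=0$ inside the horizons. The reduction region lies between it and the EOW brane.

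### 2.2 Foliation by constant tension branes

Consider the timelike geodesics of $\gamma$ that are orthogonal to the $t=0$ slice. Label them by their Killing energy $\sigma\in[0,T]$, and let $\eta$ be their proper time in $\gamma$. This is Novikov's construction [14], applied to the conformally rescaled metric. With a prime denoting $\partial_\eta$,
$$z''=-\tfrac12F_z,\qquad z'^2=\sigma^2-F,\qquad F(z_0(\sigma))=\sigma^2, \tag{2.3}$$
where $z_0(\sigma)=z(\sigma,0)$.

On these curves $F<1$, so $\mu z^{d-2}>k$. Hence $F_z<0$ and $F_{zz}<0$. Thus $z$ grows with $|\eta|$, and for $d>2$ it reaches the singularity at
$$\eta_c(\sigma)=\int_1^\infty\frac{dy}{\sqrt{\mu z_0^{d-2}(y^d-1)-k(y^2-1)}}. \tag{2.4}$$
This is continuous and strictly increasing in $\sigma$.

In these Gaussian coordinates $\gamma=-d\eta^2+J^2d\sigma^2$, where the Jacobi field obeys
$$J''=-\tfrac12F_{zz}J,\qquad J(\sigma,0)=-\frac{2}{F_z(z_0)},\qquad J'(\sigma,0)=0. \tag{2.5}$$
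So $J$ is positive and increases with $|\eta|$, and there are no caustics. The function $\partial_\sigma z$ obeys the same equation. Comparing initial data gives $\partial_\sigma z=-\sigma J$.

The future-directed Killing vector of the left exterior is $\partial_t=\sigma\partial_\eta+(z'/J)\partial_\sigma$. For $\eta\ne0$, the tangent to a curve of constant $z$ is
$$\partial_\sigma+\frac{\sigma J}{z'}\partial_\eta=\frac J{z'}\,\partial_t .$$
Each Killing orbit is therefore traversed monotonically in $\sigma$, and $(\sigma,\eta)$ covers the reduction region exactly once. With $a=1/z$ we obtain
$$ds^2=a^2J^2d\sigma^2+a^2\left(-d\eta^2+d\Sigma_k^2\right). \tag{2.6}$$

The leaves have $K_{ab}=(aJ)^{-1}(\partial_\sigma\ln a)\,h_{ab}=\sigma h_{ab}$. So **the leaf $\sigma$ is the FRW brane of tension $\sigma$**, and all leaves share one conformal metric. The reference brane is $\sigma=0$ and the EOW brane is $\sigma=T$. Quantities on the latter carry a subscript $b$.

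This foliation is the only one that allows such a reduction. Suppose the metric has the form
$$ds^2=N^2(\sigma,x)\,d\sigma^2+a^2(\sigma,x)\,g_{\mu\nu}(x)\,dx^\mu dx^\nu, \tag{2.7}$$
with leaves invariant under the spatial isometries and time reflection. The leaves are totally umbilic, which is a conformally invariant property. In the product metric $\gamma+d\Sigma_k^2$, their principal curvatures along $\Sigma_k$ vanish. The remaining one then vanishes too, so each leaf is a geodesic of $\gamma$. By time reflection it is orthogonal to $t=0$.

### 2.3 Partial reduction and the Newton constant

Insert (2.7), with arbitrary $N$, $a$ and $g$, in the bulk action. Including the Gibbons-Hawking terms, and writing $h=a^2g$, it becomes
$$I=\frac1{16\pi G_{d+1}}\int d\sigma\,d^dx\,N\sqrt{-h}\left[R[h]+K^2-K_{ab}K^{ab}+d(d-1)\right]-\frac{(d-1)T}{8\pi G_{d+1}}\int_{\sigma=T}\sqrt{-h}.$$
The curvature of $g$ enters only through the term $\sqrt{-g}\,\Phi R[g]/16\pi G_{d+1}$, with $\Phi=\int Na^{d-2}d\sigma$.

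This is a scalar-tensor theory, as is familiar from low-energy two-brane models [15]. Here (2.6) solves it exactly, because it extremizes the unrestricted action. Passing to the brane metric $a_b^2g$ gives our first result.

**Result 1.** The Newton constant on the brane is
$$\boxed{\ \frac1{G_d(\eta)}=\frac{\Phi(\eta)}{G_{d+1}\,a_b^{d-2}},\qquad \Phi=\int_0^T w\,d\sigma,\qquad w=Jz^{1-d},\ } \tag{2.8}$$
where $w=0$ beyond the singularity. For $d>2$ it has the following properties.

(a) At maximal expansion, $\Phi(0)=\int_{r_h}^{r_0}r^{d-3}F^{-1/2}dr$.

(b) In terms of the proper time $t_p$ from maximal expansion,
$$G_d=G_d(0)\left[1-\frac{d(d-2)}4\,\frac{\mu}{r_0^d}\,t_p^2+O(t_p^4)\right]. \tag{2.9}$$

(c) At the big bang and the big crunch, $G_d\to(d-2)\,T\,G_{d+1}$.

To derive these, we first show that $\Phi$ is well defined at all times. Put $A=z^{2-d}$, so that
$$w=\frac{\partial_\sigma A}{(d-2)\sigma}=\frac{2}{d-2}\,\frac{\partial A}{\partial(\sigma^2)}.$$
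By (2.3),
$$A''=(d-2)^2\left(\tfrac\mu2-kA\right)-(d-1)(d-2)(1-\sigma^2)A^{d/(d-2)}.$$
The right side is $C^1$ for $A\ge0$. So $A$ and $A'$ are $C^1$ in $(\sigma^2,\eta)$ across $\eta_c$, where $A$ has its minimum $0$. It follows that $w$ vanishes at the singularity, $w'$ is bounded there, and $\Phi$ is $C^1$.

Next, (2.3) and (2.5) give two identities:
$$(\ln w)''=(d-2)k-\frac{J'^2}{J^2}+(d-1)\frac{z'^2}{z^2},\qquad (z^dw')'=(d-2)(kJz-J'z'). \tag{2.10}$$
Since $Jz=z^dw$ is increasing and $J'z'>0$, the second one implies
$$w'<(d-2)\,k\,\eta\,w\qquad(0<\eta<\eta_c,\ d>2). \tag{2.11}$$

Property (a) follows from $J\,d\sigma=-dz/\sqrt F$ at $\eta=0$.

For (b), the first identity gives $\Phi''/\Phi=(d-2)k$ at $\eta=0$. At that time,
$$(\ln G_d)''=-(d-2)\left(\frac{z_b''}{z_b}+k\right)=-\tfrac12d(d-2)\,\mu\, r_0^{2-d}.$$
Now use $t_p=r_0\eta+O(\eta^3)$.

For (c), take $\eta>\eta_c(0)$ and define $\sigma_c$ by $\eta_c(\sigma_c)=\eta$. Then $(d-2)\Phi=\int_{\sigma_c}^T\partial_\sigma A\,d\sigma/\sigma$, with $A(\sigma_c)=0$ and $\partial_\sigma A>0$. Hence
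$$(d-2)\sigma_c<G_d/G_{d+1}<(d-2)T,$$
and $\sigma_c\to T$ at the crunch.

The limit in (c) is the constant with which brane matter enters the Friedmann equation [13]. For $d=4$ and $k=1$, property (a) reproduces the constant of [5]:
$$\frac{G_5}{G_4(0)}=\frac12\left(T-\frac1{r_0^2}\operatorname{arcsinh}\sqrt{\frac{r_0^2-r_h^2}{2r_h^2+1}}\right).$$
At other times, (2.8) is a single integral over Jacobi elliptic functions, since in $d=4$
$$a=\sqrt{\frac{2\mu}{\omega^2+k}}\;\mathrm{cn}\!\left(\omega\eta\,\Big|\,\frac{\omega^2-k}{2\omega^2}\right),\qquad \omega^4=k^2+4\mu(1-\sigma^2).$$
For $d=2$ one finds $w=1/(1-\sigma^2)$, so $G_3/G_2=\operatorname{arctanh}T$ is constant, as in [5].

## 3 Defect extremal surface and island formula

In this section we test (2.8) against holographic entanglement entropy. We take $k=0$, rescale so that $\mu=1$, and consider the half-space $x_1>0$ at boundary time $t$. As in the four-dimensional discussion of [5], we omit quantum matter on the brane. Entropies are given in units of $V_{d-2}r_h^{d-2}/4G_{d+1}$, with $V_{d-2}$ the transverse volume.

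### 3.1 Bulk defect extremal surface

For $k=0$ the turning point $z_0=(1-\sigma^2)^{1/d}$ takes every value in $(0,1]$. The chart (2.6) therefore extends to $-1<\sigma<1$, with $\sigma<0$ describing the right half of the spacetime. A surface in the plane $x_1=0$ is a spacelike graph $\eta(\sigma)$ starting at a fixed point of the cutoff surface. Its area is
$$\mathcal A=\int w\sqrt{1-v^2}\,d\sigma,\qquad v=\frac1J\frac{d\eta}{d\sigma}. \tag{3.1}$$

We extremize by the maximin prescription [16] on translation-invariant slices. On each such slice the plane $x_1=0$ is minimal. So $S_{\rm DES}(t)$ is the supremum of $\mathcal A$ over graphs that end on $\sigma=T$.

### 3.2 Island formula

After reduction, the boundary of the island sits at some time $\eta$. Its area term $a_b^{d-2}/4G_d(\eta)$ equals $\Phi(\eta)$ in our units. As in [5], the remaining term is the extremal area between the cutoff surface and the reference brane, here ending at $(0,\eta)$. Let $S_{\rm island}(t)$ be the supremum of the sum over $\eta$. Define $S_{\rm frozen}(t)$ in the same way, with $G_d(\eta)$ replaced by $G_d(0)$.

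**Result 2.** For $d=2$, $S_{\rm island}=S_{\rm DES}$ at all times. For $d>2$, all $t$ and all $0<T<1$,
$$\boxed{\ 0\le S_{\rm DES}(t)-S_{\rm island}(t)\le C_d\,T^3,\ } \tag{3.2}$$
where $C_d$ depends only on $d$. The difference vanishes only at $t=0$. For each $t\ne0$ there is $c>0$ with $S_{\rm DES}-S_{\rm frozen}\ge cT$ at small $T$.

For comparison, the area term at $t=0$ is $\frac2d\int_0^T(1-\sigma^2)^{2/d-2}d\sigma$. This is linear at small $T$ and diverges as $T\to1$. The error is thus negligible against it in both limits.

**Lower bound.** The area of the line $\eta=\text{const}$ across the reduction region is $\Phi(\eta)$. So $S_{\rm island}$ is the supremum of (3.1) over graphs that are constant on $[0,T]$, and $S_{\rm island}\le S_{\rm DES}$. For $d=2$, $w$ is independent of $\eta$, so a constant graph is optimal and equality holds. For $d>2$, $w$ decreases with $|\eta|$ by (2.11). At $t=0$ the graph $\eta\equiv0$ is then optimal in both problems.

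**Confinement.** Let $d>2$. Inside the horizon, $-Fz^{2-2d}$ is maximal at $z_m^d=2(d-1)/(d-2)$, the limiting slice of [17]. Move every point with $z>z_m$ to $z_m$ at fixed $t$. This does not decrease the area, and it maps the reference brane into itself.

On the EOW brane $dt/d\eta=T/F<0$ in this region. A displaced endpoint therefore stays in the spacetime, and the curve can be continued along $z=z_m$ to the brane. Also, both area terms decrease with $|\eta|$. In all three problems we may therefore assume $z\le z_m$. In particular $|\eta(0)|\le\eta_m$, where $z(0,\eta_m)=z_m$.

The graphs are now uniformly Lipschitz and lie in a compact set. Since (3.1) is concave in $d\eta/d\sigma$, it is upper semicontinuous, and the suprema are attained.

**Strictness.** Suppose $S_{\rm island}=S_{\rm DES}$. The optimal island graph then maximizes (3.1) without constraint, so it is a smooth geodesic of $z^{2-2d}\gamma$. A constant graph is a geodesic only where $w'=0$, that is, at $\eta=0$. The whole geodesic is then $\eta\equiv0$, and $t=0$.

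**Upper bound.** On $[0,T]$, truncate the graph so that $|\eta(\sigma)|\le|\eta(0)|\le\eta_m$. This does not decrease the area, because $w$ decreases with $|\eta|$. Define $\Psi(\sigma,\eta)=\int_\sigma^Tw\,d\tilde\sigma$. Integrating $d\Psi$ along the graph gives $\Phi(\eta(0))=\int_0^T(w-J\Psi'v)\,d\sigma$. Using $\sqrt{1-v^2}\le1-v^2/2$,
$$\int_0^Tw\sqrt{1-v^2}\,d\sigma-\Phi(\eta(0))\le\int_0^T\left(J\Psi'v-\tfrac12wv^2\right)d\sigma\le\int_0^T\frac{J^2\Psi'^2}{2w}\,d\sigma. \tag{3.3}$$

For $k=0$, the functions $z/z_0$ and $z_0^{d-1}J$ depend only on $\xi=z_0^{(d-2)/2}\eta$. Moreover $|\xi|\le\eta_m<\eta_c(0)$. So $J^2/w=Jz^{d-1}$ is bounded by a constant depending only on $d$.

We also have $w=z_0^{2-2d}W(\xi)$ with $W$ even, and $W''(0)=0$ by (2.10). Thus $dW/d\xi=O(\xi^3)$ and $|w'|\le Cz_0^{-2}$. It follows that
$$|\Psi'|\le C\int_0^T(1-\sigma^2)^{-2/d}d\sigma\le CT\int_0^1(1-\sigma^2)^{-2/d}d\sigma.$$
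The last integral converges for $d>2$. Inserting this in (3.3) proves (3.2).

**Frozen Newton constant.** The true and frozen area terms are $Tw(0,\eta)$ and $Tw(0,0)A(0,\eta)/A(0,0)$, up to $O(T^3)$. The ratio of these leading terms is $J/z$ at $\sigma=0$, divided by its initial value. It exceeds $1$ for $\eta\neq0$, because
$$(J'z-Jz')'=\tfrac12d(d-2)z^{d-1}J>0.$$

At $T=0$ an optimal curve meets the reference brane orthogonally. For $t\ne0$ it therefore ends at $\eta\ne0$. By compactness, the maximizers of the frozen problem stay away from $\eta=0$ for small $T$. Evaluating the island functional at one of them gives $S_{\rm DES}\ge S_{\rm island}\ge S_{\rm frozen}+cT$.

The numerical study [18] found the opposite ordering of the DES and island entropies for AdS branes with matter. There is no conflict, since we omit that matter and our discrepancy comes from extremizing in time.

## 4 Localized gravity on the FRW brane

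In this section we take $d\ge4$ and $k=0,1$. We identify the zero mode and then compare it with exact bulk solutions.

### 4.1 The zero mode

Let $\delta g_{ij}=r^2h\,\mathbb T_{ij}$, with $\mathbb T_{ij}$ transverse and traceless on $\Sigma_k$ and $-\nabla^2\mathbb T_{ij}=(\lambda-2k)\mathbb T_{ij}$. The linearized Einstein equations reduce to
$$\nabla_\gamma\cdot(z^{1-d}\nabla_\gamma h)=\lambda z^{1-d}h,$$
with a Neumann condition on each pure tension brane [19]. In the coordinates (2.6),
$$(wh')'+\lambda wh=\partial_\sigma\!\left(wJ^{-2}\partial_\sigma h\right),\qquad \partial_\sigma h\big|_{\sigma=0,T}=0. \tag{4.1}$$

For $|\eta|<\eta_c(0)$, the right side defines a regular Sturm-Liouville operator. Its lowest Kaluza-Klein mass is exactly zero. The eigenfunction is constant and has finite squared norm $\Phi$. Restricting the quadratic action to this mode gives
$$(\Phi h_0')'+\lambda\Phi h_0=0. \tag{4.2}$$
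Since $\Phi\propto a_b^{d-2}/G_d(\eta)$, this describes a massless graviton that moves at the speed of light and couples with the Newton constant (2.8).

Unlike on an AdS brane, this mode never decouples exactly. If $h(\eta)$ solves (4.1), then $h'w'/w$ must be independent of $\sigma$. Let $\alpha=z''/z$ at $\eta=0$, which is positive and strictly monotonic in $\sigma$. By (2.10),
$$\frac{w'}w=(d-2)k\eta+\tfrac13\left[(d-1)\alpha^2-\big((d-1)\alpha+(d-2)k\big)^2\right]\eta^3+O(\eta^5).$$
The bracket is strictly decreasing in $\alpha$, so $h$ must be constant.

The conjecture of [5] can therefore hold dynamically only up to an error, which we now bound. Below, $h_0$ is a real solution of (4.2), and $h$ is the solution of (4.1) with the same $\sigma$-independent data at $\eta=0$.

### 4.2 Small tension

Define
$$\mathcal E[u]=\int_0^T\left(u'^2+J^{-2}(\partial_\sigma u)^2+(\lambda+1)u^2\right)w\,d\sigma.$$

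**Result 3.** Fix $\eta_1<\eta_c(0)$. For $T\le\frac12$ and $|\eta|\le\eta_1$,
$$\mathcal E[h-h_0](\eta)\le C\,T^4\,\mathcal E[h_0](0), \tag{4.3}$$
with $C$ independent of $T$ and $\lambda$.

Indeed, $u=h-h_0$ has zero initial data and solves (4.1) with the source $-w\,(w'/w-\Phi'/\Phi)\,h_0'$. The function $w'/w$ is smooth in $\sigma^2$, and $\Phi'/\Phi$ is a weighted average of it. Their difference is therefore $O(T^2)$. Multiplying by $u'$ and integrating gives
$$|\mathcal E[u]'|\le C\mathcal E[u]+CT^2\sqrt{\mathcal E[u]\,\mathcal E[h_0]},\qquad |\mathcal E[h_0]'|\le C\mathcal E[h_0].$$
Gronwall's inequality yields (4.3). In this regime $G_d$ changes by a factor of order one, so its time dependence is visible in the propagation of gravitons.

### 4.3 A brane far from the horizon

Now let $\epsilon=r_h/r_0$ be small, so that $T$ is close to $1$. Define
$$H=\epsilon^{d/2},\qquad p=\frac{\sqrt\lambda}{r_0},\qquad \Omega^2=\lambda+H^2r_0^2,\qquad \Delta=\epsilon^{\frac{d-2}2}+(pH)^{\frac{d-2}{d+2}}.$$
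Normalize the wave by $h_0(0)^2+h_0'(0)^2/\Omega^2=1$.

**Result 4.** For each $\delta\in(0,1)$ there are $C,\Delta_0>0$, depending only on $d$ and $\delta$, with the following property. If $\Delta\le\Delta_0$, then at all times when $a_b\ge\delta r_0$,
$$\boxed{\ \big|\,h|_{\rm brane}-h_0\big|^2\le C\Delta\,(1+p).\ } \tag{4.4}$$
Moreover, let $U=h(t,z)-h_0$, with $h_0$ evaluated on the brane at the same $t$. Then
$$\boxed{\ \int_{z_b}^{2z_b}z^{1-d}\left(U_t^2+U_z^2+\Omega^2U^2\right)dz\le C\Delta\;\Omega^2r_0^{d-2}.\ } \tag{4.5}$$

The total initial energy is of order $\Omega^2r_0^{d-2}$, and a fixed fraction of it lies in this layer. So (4.5) shows that the graviton stays on the brane for all momenta $p\ll1/(H\ell^2)$. This includes super-horizon modes, for which the brane cannot be frozen. The estimate (4.4) gives pointwise convergence for $p\ell\lesssim1$.

For the proof we build an approximate solution and control the remainder by an energy estimate. By time reflection we take $t\ge0$. The symbol $\lesssim$ hides constants depending on $d$ and $\delta$, and a dot denotes $\partial_t$.

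**Scales.** Rescale $z$, $t$, $\eta$ and $\lambda$ so that the horizon is at $z=1$. Then $F=1+\kappa z^2-\mu z^d$ with $\kappa=k/r_h^2$ and $\mu=1+\kappa$. Section 2 applies with $k$ replaced by $\kappa$. Put
$$\rho=z^{1-d},\qquad \nu=\epsilon^{\frac{d-2}2},\qquad z_1=\tfrac12\min\left(1,\lambda^{-\frac1{d+2}}\right),\qquad \theta(z)=(z/z_1)^{\frac{d+2}2},\qquad\vartheta=\theta(\epsilon).$$
In these units
$$\Omega^2=\lambda+\nu^2,\qquad p=\epsilon\sqrt\lambda,\qquad \Delta\asymp\nu z_1^{1-d/2}.$$
For small $\Delta_0$ we have $\epsilon/\delta\le z_1/4$. The condition $F(\epsilon)=T^2<1$ gives $\kappa<\mu\nu^2$ and $\mu\le2$. Hence $0<1-F\le2z^d$ for $z\ge\epsilon$, and $1-F\asymp z^d$ for $z\ge z_1$. We will often use
$$z^2\nu\Omega\le z^{\frac{d+2}2}\Omega\lesssim\theta(z),\qquad z^d\le\theta(z)\qquad(\epsilon\le z\le z_1). \tag{4.6}$$

Let the brane be $z=b(t)$, and let $t_1$ be the time at which $b=\epsilon/\delta$. Write $f=O_*(X)$ if $|\partial_t^jf|\lesssim X\nu^j$ for $0\le j\le3$. By (2.3), $B=b/\epsilon$ obeys
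$$\frac{d^2B}{d(\nu\eta)^2}=-\frac\kappa{\nu^2}B+\frac d2\mu B^{d-1}\ge1,$$
and the coefficients are bounded. Therefore $t_1\lesssim1/\nu$ and $b=O_*(\epsilon)$, $\dot b=O_*(\epsilon\nu)$. Along the brane, $d\eta/dt=F(b)/T=1+O_*(\epsilon^d)$.

**Step 1: the Newton constant is nearly constant.** Using $\partial_\sigma A=(d-2)\sigma w$, write
$$\Phi=\frac{A_b-A(0,\eta)}{(d-2)T}+\Xi,\qquad \Xi=\int_0^T\left(1-\frac\sigma T\right)w\,d\sigma.$$
Here $A(0,\eta)$ decreases from $1$ to $0$, and is set to zero afterwards. We have
$$\Xi(0)=\int_\epsilon^1\rho\,(F^{-1/2}-T^{-1})\,dz\lesssim1.$$
By (2.11), $e^{-(d-2)\kappa\eta^2/2}\,\Xi$ is nonincreasing, and $\kappa\eta^2\lesssim1$. So $\Xi$ is bounded and has bounded total variation. Since $A_b\asymp\nu^{-2}$, the total variation of $\ln(\Phi/A_b)$ is $O(\nu^2)$.

Let $y$ solve $(A_by')'+\lambda A_by=0$ with the initial data of $h_0$. Gronwall's inequality for $y'^2+\Omega^2y^2$ gives $|y|\lesssim1$ and $|y'|\lesssim\Omega$, and the same bounds hold for $h_0$. The difference $h_0-y$ solves the equation for $y$ with source $-A_b\,(\ln(\Phi/A_b))'\,h_0'$. Hence
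$$|h_0-y|+|h_0'-y'|/\Omega\lesssim\nu^2. \tag{4.7}$$

We change variable from $\eta$ to $t$ and use $\lambda\epsilon^d\lesssim\nu\Omega\vartheta$, which follows from (4.6). This gives
$$\ddot y+\lambda y=(d-2)\frac{\dot b}b\,\dot y+O_*(\nu\Omega\vartheta)\,y+O_*(\nu\vartheta)\,\dot y. \tag{4.8}$$
Say that a function $c(t)$ has *size* $X$ if $c=O_*(X)\,y+O_*(X/\Omega)\,\dot y$. By (4.8), such a function satisfies
$$|c|\lesssim X,\qquad|\dot c|\lesssim X\Omega,\qquad|\ddot c+\lambda c|\lesssim X\nu\Omega. \tag{4.9}$$

**Step 2: the radial profile.** Let $R$ solve
$$(\rho FR_z)_z+\lambda\rho\,(F^{-1}-1)R=0,\qquad R(\epsilon)=1,\qquad R_z(\epsilon)=0.$$
On $[\epsilon,z_1]$ we have $F\ge7/8$ and $\lambda z^{d+2}\le1$. Integrating twice and applying Gronwall's inequality gives
$$|R-1|+z|R_z|\lesssim\lambda z^{d+2}\lesssim\theta^2. \tag{4.10}$$
By the equation, $z^j\partial_z^jR$ obeys the same bound for higher $j$.

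For $z_1\le z<1$ we claim
$$R^2+(FR_z)^2/\Omega^2\lesssim(z/z_1)^{d/2-1}. \tag{4.11}$$
This is trivial for $\lambda=0$. Otherwise put
$$\varpi=\sqrt{\lambda(1-F)},\qquad Z=\rho\varpi\asymp\sqrt\lambda\,z^{1-d/2},\qquad d\zeta=\varpi\,dz/F.$$
The equation becomes $(ZR_\zeta)_\zeta+ZR=0$. By (4.10), $R^2+R_\zeta^2\lesssim1$ at $z_1$.

If $\lambda\le1$, then $z_1=\frac12$ and $\ln Z$ has bounded variation on $[z_1,1]$. The identity $(R^2+R_\zeta^2)_\zeta=-2R_\zeta^2Z_\zeta/Z$ then bounds $R^2+R_\zeta^2$.

If $\lambda\ge1$, use the Liouville transformation $Y=Z^{1/2}R$. It gives $Y_{\zeta\zeta}+(1-V)Y=0$, where $V=Z^{-1/2}(Z^{1/2})_{\zeta\zeta}=O(F/\lambda z^{d+2})$. Then
$$\int|V|\,d\zeta\lesssim\lambda^{-1/2}z_1^{-(d+2)/2}\lesssim1.$$
So $Y^2+Y_\zeta^2$ is bounded by a constant times its value at $z_1$. Since $|Z_\zeta/Z|\lesssim1$, we get $R^2+R_\zeta^2\lesssim Z(z_1)/Z$.

In both cases (4.11) follows from $|FR_z|=\varpi|R_\zeta|\le\Omega|R_\zeta|$.

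Let $x=\int_\epsilon^zdz/F$. We work in the region
$$0\le t\le t_1,\qquad z\ge b(t),\qquad x\le t_1+1-t.$$
It contains the strip $b\le z\le z_1$ and lies outside the horizon. On each of its time slices, (4.11) gives
$$\int_{z\ge z_1}\rho\left(R^2+R_x^2/\Omega^2\right)dx\lesssim z_1^{2-d}+z_1^{1-d/2}/\nu\lesssim\Delta/\nu^2. \tag{4.12}$$

**Step 3: an approximate solution.** In static coordinates, the wave equation and the brane condition read
$$Lh\equiv-\frac{h_{tt}}F+\frac{(\rho Fh_z)_z}\rho-\lambda h=0,\qquad \left(F^2h_z+\dot b\,h_t\right)_{z=b}=0. \tag{4.13}$$
Choose a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
$$\varphi=yR+g,\qquad g=\tfrac12\,c(t)\,(z^2-b^2)\,\chi(z/z_1),\qquad c=-\left.\frac{F^2R_z\,y+\dot bR\,\dot y}{b\,(F^2-\dot b^2)}\right|_{z=b}.$$
With this $c$, the function $\varphi$ satisfies the brane condition exactly. By (4.10), $c$ equals $-(\dot b/b)\dot y$ plus a term of size $\nu\Omega\vartheta$. In particular, $c$ has size $\nu\Omega$.

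A direct computation gives
$$L\varphi=-\frac{(\ddot y+\lambda y)R}F-\frac{g_{tt}+\lambda g}F+\lambda(F^{-1}-1)g+\frac{(\rho Fg_z)_z}\rho. \tag{4.14}$$
We estimate this in three ranges.

- For $z\le z_1/2$, the middle two terms are $O(\nu\Omega\theta)$ by (4.6) and (4.9). The first term is $-(d-2)(\dot b/b)\dot y+O(\nu\Omega\theta)$ by (4.8) and (4.10). The last is $c\,[(2-d)F+zF_z]=(d-2)(\dot b/b)\dot y+O(\nu\Omega\theta)$. The leading parts cancel.
- For $z_1/2\le z\le z_1$, every term is $O(\nu\Omega)$, and $\theta\asymp1$.
- For $z\ge z_1$, only the first term remains, and it is $O(\nu\Omega|R|/F)$.

Together with (4.12), these estimates give
$$\int\rho F\,(L\varphi)^2dz\lesssim\nu^2\Omega^2\left(z_1^{2-d}+\Delta/\nu^2\right)\lesssim\Omega^2\Delta. \tag{4.15}$$

Let $u=h-\varphi$ and
$$E(t)=\int\rho\left(u_t^2/F+Fu_z^2+\Omega^2u^2\right)dz.$$
At $t=0$ we have $h=y(0)$, $h_t=\sqrt F\,y'(0)$ and $\dot y=Ty'(0)$. For $z\le z_1$, (4.6), (4.9) and (4.10) give
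$$|u_t|+|u_z|+\Omega|u|\lesssim\Omega\,(z/z_1)^{d/2}.$$
This range contributes $O(\Omega^2z_1^{2-d})$ to $E(0)$. For $z\ge z_1$, the energy of $h$ is also $O(\Omega^2z_1^{2-d})$, and that of $\varphi$ is bounded by (4.12). Thus
$$E(0)\lesssim\Omega^2\Delta/\nu^2. \tag{4.16}$$

**Step 4: the energy estimate.** The vector $\partial_t$ is not tangent to the brane. We use instead $\partial_t+q\,\partial_z$, with $q=\dot b\,\chi(z/2b)$. Define
$$e=\tfrac12\rho\left(\frac{u_t^2}F+Fu_z^2+\lambda u^2\right)+\frac{\rho q}Fu_tu_z,\qquad j=\rho Fu_tu_z+\tfrac12\rho q\left(\frac{u_t^2}F+Fu_z^2-\lambda u^2\right).$$
Then $-\rho\,(Lu)(u_t+qu_z)=e_t-j_z+D$, where
$$D=\tfrac12\Big(\frac{\rho q}F\Big)_zu_t^2+\tfrac12\rho^2F^2\Big(\frac q{\rho F}\Big)_zu_z^2-\tfrac12\lambda(\rho q)_zu^2-\frac{\rho q_t}Fu_tu_z.$$
We have $|q|\lesssim\epsilon\nu$ and $|q_z|+|q|/z+|q_t|\lesssim\nu$. So $\tilde E=\int(e+\frac12\nu^2\rho u^2)\,dz$ is comparable to $E$, and $\int|D|\,dz\lesssim\nu E$.

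The flux through the brane vanishes, by the boundary condition in (4.13):
$$\dot b\,e+j=\frac\rho F\,(u_t+\dot b\,u_z)(\dot b\,u_t+F^2u_z)=0.$$
The other boundary is null. Its contribution to $d\tilde E/dt$ is
$$j-Fe=-\tfrac12\rho\,(u_t-Fu_z)^2-\tfrac12\lambda\rho Fu^2\le0.$$
Both ends of the interval move inward, so the $\nu^2u^2$ term contributes at most $O(\nu E)$. With $Lu=-L\varphi$ and (4.15), we obtain
$$\frac{d\tilde E}{dt}\lesssim\nu\tilde E+\Omega\sqrt{\Delta\,\tilde E}.$$
Since $t_1\lesssim1/\nu$, this and (4.16) give $E(t)\lesssim\Omega^2\Delta/\nu^2$ on $[0,t_1]$.

On the layer $[b,2b]$ we have $\rho\asymp1/(\epsilon\nu^2)$. There
$$|\varphi-y|+|\varphi_t-\dot y|/\Omega\lesssim\vartheta,\qquad|\varphi_z|\lesssim\epsilon\nu\Omega.$$
Both $\vartheta$ and $\nu$ are $O(\Delta)$. Combining these bounds with (4.7) and the bound on $E$ proves (4.5).

Finally, on the same layer $\int u^2dz\lesssim\epsilon\Delta$ and $\int u_z^2dz\lesssim\epsilon\Delta\Omega^2$. The trace inequality gives
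$$u(t,b)^2\le\frac1b\int u^2dz+2\left(\int u^2dz\int u_z^2dz\right)^{1/2}\lesssim\Delta\,(1+\epsilon\Omega).$$
Since $\epsilon\Omega\le p+1$, this proves (4.4).

## 5 Conclusion and discussions

The region between a zero tension brane and an FRW brane is foliated by FRW branes of intermediate tension. This defines partial reduction for the whole history of the cosmology, in any dimension, and answers the two cosmological questions of [5]. The Newton constant depends on time whenever $d>2$, and is given by (2.8). A normalizable massless graviton exists. It mixes with the Kaluza-Klein tower, but the mixing is small in both regimes of Section 4.

The equality of the DES and island entropies is exact at all times only in $d=2$. In higher dimensions it is replaced by the uniform bound (3.2), which requires the time dependence of $G_d$.

Several questions remain. First, our graviton estimates concern linear tensor modes, and the error is shown to be small only near $T=0$ and $T=1$. Scalar and vector modes should be studied as well. Second, Result 2 treats the flat cosmology without brane matter, and both restrictions should be removed. Last, our analysis is Lorentzian. Near-critical branes in the neutral five-dimensional black hole lack the simple Euclidean preparation of [2], so it would be useful to extend Result 4 to the charged black holes of [10], where such a preparation exists.
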